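\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Chains of markers and locally nilpotent groups]{Chains of markers and hyperfinite actions \\ of locally nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider and Seward proved that every Borel action of a countable locally nilpotent group generates a hyperfinite equivalence relation. We give a short direct proof whose only outside ingredient is the polynomial growth of finitely generated nilpotent groups. To each point we attach the endpoints of certain chains of markers, in which the radius allowed at one step encodes the next step. Splicing chains shows that two points of the same orbit receive the same endpoints at all but finitely many scales. The same construction yields a continuous embedding into $E_0$ for free continuous actions on zero-dimensional Polish spaces.
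\end{abstract}

\maketitle

\section{Introduction} \label{SEC INTRO}

We are concerned here with the problem of recognizing the countable groups whose Borel actions generate only hyperfinite equivalence relations. Recall that a Borel equivalence relation on a standard Borel space is called \emph{finite} when its classes are finite, and \emph{hyperfinite} when it can be written as $\bigcup_n F_n$ for finite Borel equivalence relations $F_1 \subseteq F_2 \subseteq \cdots$. We write $E^X_G$ for the relation of lying in the same orbit of an action of $G$ on $X$.

Ornstein and Weiss \cite{OW} showed that if $G$ is amenable, then $E^X_G$ becomes hyperfinite once a null set is discarded, for any given Borel probability measure on $X$. Weiss \cite{Weiss} asked whether it is necessary to discard anything, and to our knowledge his question is still open. Hyperfiniteness was established for actions of $\Z$ by Weiss \cite{Weiss} and by Slaman and Steel \cite{SlSt}, for finitely generated groups of polynomial growth by Jackson, Kechris, and Louveau \cite{JKL}, and for countable abelian groups by Gao and Jackson \cite{GJ}. Schneider and Seward \cite{SS} then treated the \emph{locally nilpotent} groups, those whose finitely generated subgroups are all nilpotent. Our purpose is to give a short proof of their theorem.

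\begin{thm}[Schneider--Seward] \label{THM MAIN}
For every Borel action of a countable locally nilpotent group $G$ on a standard Borel space $X$, the relation $E^X_G$ is hyperfinite.
\end{thm}

The difficulty lies in passing from the finitely generated subgroups of $G$ to their union. In \cite{SS} this is done by transferring the rectangular geometry of $\Z^n$ to nilpotent groups and inductively building a three-dimensional array of equivalence relations with orthogonal boundaries. The simplest earlier proof that we know is due to Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}. They develop a theory of Borel asymptotic dimension, show that this dimension is finite for actions of groups of polynomial growth, and use the theory to prove a hyperfiniteness theorem for increasing unions \cite[Theorem 7.3]{CJMST}. Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS} have recently extended the union theorem to spaces whose dimension grows slowly. Both papers prove much more than Theorem \ref{THM MAIN}, and we do not aim at their generality.

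The proof given here needs no dimension theory, no auxiliary equivalence relations or selectors, and no inductive adjustment of boundaries. We choose one marker set $Y_k$ at each scale $k$, independently of one another, and consider chains $x, y_1, \ldots, y_n$ with $y_k \in Y_k$. The step into $y_k$ must be no longer than a certain radius, and this radius encodes which marker comes next, or that the chain stops. Let $C_n(x)$ be the set of endpoints of such chains of length $n$. The theorem then comes down to the single assertion that $C_n(x) = C_n(x')$ for all large $n$ whenever $x$ and $x'$ share an orbit. The reason is that if a chain from $x$ cannot be joined from $x'$, then its radii can be read off from the distances between $x$ and its markers. One early marker therefore determines the rest of the chain, including its length.

Much is owed to the papers above. The marker sets, and the volume count which controls them without reference to stabilizers, come from \cite{KST} and \cite{JKL}. The idea of reserving at one scale as many well-spaced boundary positions as the next scale requires goes back to the orthogonality method of Gao and Jackson \cite{GJ}. It appears in \cite{SS} in the choice of the constants $b_k$, and our inequality \eqref{EQ SCALES} has the same form as the hypothesis of \cite[Theorem C]{GMRS}. Our argument thus descends from those of \cite{GJ, SS, CJMST, GMRS}. What we contribute is the explicit definition of the invariants $C_n$ by chains and the splicing argument of Lemma \ref{LEM SPLICE}, which together take the place of the union machinery.

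Since $C_n(x)$ depends on only finitely much information about $x$, we also recover the topological theorem of \cite{SS}, which for abelian groups is due to Gao and Jackson. As usual, two elements of $2^\N$ are $E_0$-related when they differ in finitely many coordinates.

\begin{thm}[Schneider--Seward] \label{THM CONT}
For every free continuous action of a countable locally nilpotent group $G$ on a zero-dimensional Polish space $X$, there is a continuous injection $f : X \to 2^\N$ such that $x \mathrel{E^X_G} x'$ if and only if $f(x) \mathrel{E_0} f(x')$.
\end{thm}

Section \ref{SEC PRELIM} fixes notation and records the one fact about nilpotent groups that we use. Marker sets are constructed in Section \ref{SEC MARKER}. In Section \ref{SEC CHAIN} we define chains and prove the main lemma, and in Section \ref{SEC FINAL} we deduce the two theorems.

\section{Preliminaries} \label{SEC PRELIM}

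\subsection{Actions and word metrics}

Throughout the paper $G$ is a countable locally nilpotent group with a Borel action on a standard Borel space $X$. We speak of \emph{the continuous case} when, in addition, $X$ is a zero-dimensional Polish space and the action is free and continuous. Statements about the continuous case are needed only for Theorem \ref{THM CONT}.

Let $S \subseteq G$ be finite and symmetric with $1_G \in S$. We write $S^r$ for the set of products of $r$ elements of $S$, with $S^0 = \{1_G\}$, and put
$$\rho_S(x,y) \ = \ \min\{r \in \N : y \in S^r \cdot x\},$$
where $\min \varnothing = \infty$. This is a metric on $X$, except that it may take the value $\infty$. Its closed balls are the finite sets $S^r \cdot x$.

\subsection{Locally nilpotent groups}

We use the classical theorem of Wolf \cite{Wolf} (see also \cite{Bass}) that if $S$ is a finite subset of a nilpotent group, then there are $C, a \in \N$ with $|S^r| \leq C r^a$ for all $r \geq 1$. It has the following standard consequence.

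\begin{lem} \label{LEM DOUBLE}
For every finite symmetric $S \subseteq G$ containing $1_G$, there is a positive integer $d$ such that $|S^{4R}| \leq d\,|S^R|$ for infinitely many $R \in \N$.
\end{lem}

\begin{proof}
The group generated by $S$ is nilpotent, so we may fix $C$ and $a$ as above. Let $d = 4^a + 1$. If the inequality failed for all $R \geq R'$, where $R' \geq 1$, then we would have $d^m \leq |S^{4^m R'}| \leq C (R')^a \, 4^{am}$ for every $m$, which is absurd.
\end{proof}

\section{Marker sets} \label{SEC MARKER}

The next lemma provides a set of markers which comes close to every point but has few members near any one point. It combines the greedy construction of \cite{KST} with the packing argument of \cite{JKL}; for the clopen version compare \cite{GJ} and \cite[Lemma 3.1]{SS}. We include the proof for completeness. The counting takes place in $G$ rather than in $X$, which is why stabilizers cause no trouble.

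\begin{lem} \label{LEM MARKER}
Let $S \subseteq G$ be finite and symmetric with $1_G \in S$, and suppose that $|S^{4R}| \leq d\,|S^R|$. Then there is a Borel set $Y \subseteq X$ such that for every $x \in X$,
\begin{enumerate}
\item[\rm (i)] $S^{2R} \cdot x$ contains a point of $Y$; and
\item[\rm (ii)] $S^{3R} \cdot x$ contains at most $d$ points of $Y$.
\end{enumerate}
In the continuous case $Y$ can be taken to be clopen.
\end{lem}

\begin{proof}
Put $F = S^{2R}$, and let $U_0, U_1, \ldots$ be a base for a Polish topology generating the Borel sets of $X$. Let $c(x)$ be the least $i$ with $U_i \cap F \cdot x = \{x\}$. Then $c : X \to \N$ is Borel, and $c(x') \neq c(x)$ whenever $x \neq x' \in F \cdot x$. Define
$$Z_i \ = \ c^{-1}(i) \setminus \bigcup_{j < i} F \cdot Z_j \qquad \text{and} \qquad Y \ = \ \bigcup_i Z_i.$$
Each $x$ lies in $Z_{c(x)}$ or in some $F \cdot Z_j$, which gives (i). Moreover, no two distinct points $y, y' \in Y$ satisfy $y' \in F \cdot y$, since the one with the larger value of $c$ would have been excluded.

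For (ii), let $g_1 \cdot x, \ldots, g_t \cdot x$ be distinct points of $Y$ with each $g_i \in S^{3R}$. If $S^R g_i$ meets $S^R g_j$, then $g_j \cdot x \in F \cdot (g_i \cdot x)$ and hence $i = j$. So the sets $S^R g_i$ are disjoint subsets of $S^{4R}$, and $t \leq |S^{4R}|/|S^R| \leq d$.

In the continuous case take the $U_i$ to be a clopen base. By freeness, the set of $x$ with $U_i \cap F \cdot x = \{x\}$ is the clopen set $U_i \setminus \bigcup_{1_G \neq g \in F} g^{-1} \cdot U_i$. Hence each $c^{-1}(i)$ is clopen, and by induction so is each $Z_i$. Thus $Y$ and $X \setminus Y = \bigcup_i (c^{-1}(i) \setminus Z_i)$ are both open.
\end{proof}

\section{Chains of markers} \label{SEC CHAIN}

Fix finite symmetric sets $\{1_G\} = S_0 \subseteq S_1 \subseteq \cdots$ with union $G$, and write $\rho_k$ for $\rho_{S_k}$, so that $\rho_0 \geq \rho_1 \geq \cdots$. Let $d_k$ be the constant that Lemma \ref{LEM DOUBLE} provides for $S_k$. Having fixed all of the $d_k$, set $R_0 = 1$ and choose integers $R_1, R_2, \ldots$ with $|S_k^{4R_k}| \leq d_k |S_k^{R_k}|$ and
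\begin{equation} \label{EQ SCALES}
R_k \ \geq \ 10\, d_{k+1} R_{k-1}.
\end{equation}
For $k \geq 1$ let $Y_k$ be the marker set given by Lemma \ref{LEM MARKER} for $S_k$, $R_k$, and $d_k$, taken clopen in the continuous case. Then for each $y \in X$ the set
$$N_k(y) \ = \ Y_k \cap S_k^{3R_k} \cdot y$$
of nearby markers has at most $d_k$ elements. Fix a linear order on $G$, and list the points $w \in N_k(y)$ in increasing order of the least $g \in S_k^{3R_k}$ with $g \cdot y = w$.

We now encode the nearby markers of scale $k+1$ as radii of scale $k$. If $k \geq 1$ and $w$ is the $j^\text{th}$ point of $N_{k+1}(y)$, where $1 \leq j \leq d_{k+1}$, put
$$r_k(y,w) \ = \ 2R_k + 10\, j R_{k-1}.$$
By \eqref{EQ SCALES} we have $2R_k < r_k(y,w) \leq 3R_k$. The unused radius $2R_k$, corresponding to $j = 0$, will signal that a chain stops.

\begin{defn} \label{DEFN CHAIN}
A \emph{chain of length $n$ from $x$} is a sequence $x = y_0, y_1, \ldots, y_n$ such that for all $1 \leq k \leq n$,
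$$y_k \in N_k(y_{k-1}) \quad \text{and} \quad \rho_k(y_{k-1}, y_k) \leq t_k,
\qquad \text{where} \quad
t_k = \begin{cases} r_k(y_k, y_{k+1}) & \text{if } k < n, \\ 2R_k & \text{if } k = n. \end{cases}$$
We call the numbers $t_k$ the \emph{radii} of the chain. We write $C_n(x)$ for the set of endpoints $y_n$ of chains of length $n$ from $x$.
\end{defn}

Notice that $t_k$ does not depend on the points preceding $y_k$, and that a step of length at most $2R_k$ into $Y_k$ is permitted no matter what follows it. By Lemma \ref{LEM MARKER}(i), starting from any $z_0 \in X$ we can choose $z_k \in Y_k$ with $\rho_k(z_{k-1}, z_k) \leq 2R_k$ for all $k \geq 1$. Call such a sequence a \emph{ray} from $z_0$. Every initial segment of a ray is a chain.

We first record that chains are local objects. Write $K_k = S_k^{4R_k}$, so that the $K_k$ are finite, symmetric, and increasing.

\begin{lem} \label{LEM LOCAL}
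Let $n \in \N$.
\begin{enumerate}
\item[\rm (i)] Every chain $y_0, \ldots, y_n$ satisfies $y_k \in K_k \cdot y_0$ for all $k \leq n$. In particular $\varnothing \neq C_n(x) \subseteq K_n \cdot x$ for all $x \in X$.
\item[\rm (ii)] For each $g \in G$ the set $\{x \in X : g \cdot x \in C_n(x)\}$ is Borel, and in the continuous case it is clopen.
\end{enumerate}
\end{lem}

\begin{proof}
(i). We have $S_k^{3R_k} K_{k-1} \subseteq K_k$ because $4R_{k-1} \leq R_k$, so the first assertion follows by induction. Rays show that $C_n(x) \neq \varnothing$.

(ii). By (i), we have $g \cdot x \in C_n(x)$ exactly when there are $h_k \in K_k$ such that $h_0 \cdot x, \ldots, h_n \cdot x$ is a chain ending at $g \cdot x$. This is a finite Boolean combination of conditions of the forms $h \cdot x \in Y_k$ and $h \cdot x = h' \cdot x$, with $h, h' \in G$. All such conditions are Borel. In the continuous case those of the first form are clopen, and those of the second do not depend on $x$.
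\end{proof}

The following lemma is the heart of the paper.

\begin{lem} \label{LEM SPLICE}
If $x \mathrel{E^X_G} x'$, then $C_n(x) = C_n(x')$ for all but finitely many $n$.
\end{lem}

\begin{proof}
Fix $m$ with $x' \in S_m \cdot x$, and fix a ray $x' = z_0, z_1, \ldots$. Call a chain $y_0, \ldots, y_n$ from $x$ \emph{exceptional} if $n > m$ and $y_n \notin C_n(x')$. By symmetry, it suffices to show that only finitely many $n$ occur as lengths of exceptional chains.

Consider an exceptional chain with radii $t_1, \ldots, t_n$, and let $m < k \leq n$. If we had $\rho_k(z_{k-1}, y_k) \leq t_k$, then the spliced sequence
$$z_0, \ \ldots, \ z_{k-1}, \ y_k, \ \ldots, \ y_n$$
would be a chain from $x'$ to $y_n$. Indeed, we would have $y_k \in N_k(z_{k-1})$ since $t_k \leq 3R_k$, the steps along the ray are always permitted, and the radii from the $k^\text{th}$ onward are unchanged. As $y_n \notin C_n(x')$, we conclude that
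$$\rho_k(y_{k-1}, y_k) \ \leq \ t_k \ < \ \rho_k(z_{k-1}, y_k).$$
By Lemma \ref{LEM LOCAL}(i), both $y_{k-1}$ and $z_{k-1}$ lie within $\rho_k$-distance $4R_{k-1} + 1 \leq 5R_{k-1}$ of $x$, and $\rho_k(x, y_k)$ is finite. The triangle inequality therefore gives
$$\rho_k(x, y_k) - 5R_{k-1} \ \leq \ t_k \ < \ \rho_k(x, y_k) + 5R_{k-1}.$$
This half-open interval contains only one number of the form $2R_k + 10\,jR_{k-1}$ with $j \in \Z$, so $j$ is determined by $x$ and $y_k$. If $j = 0$ then $n = k$. Otherwise $n > k$ and $y_{k+1}$ is the $j^\text{th}$ point of $N_{k+1}(y_k)$.

Applying this for $k = m+1, m+2, \ldots$, we see that two exceptional chains with the same point $y_{m+1}$ agree from that point on and have the same length. Since $y_{m+1}$ lies in the finite set $K_{m+1} \cdot x$, only finitely many lengths occur.
\end{proof}

\section{Hyperfiniteness and embeddings into $E_0$} \label{SEC FINAL}

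The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{THM MAIN}]
Define equivalence relations $F_1 \subseteq F_2 \subseteq \cdots$ on $X$ by
$$x \mathrel{F_n} x' \quad \Longleftrightarrow \quad (\forall k \geq n) \ \ C_k(x) = C_k(x').$$
These are Borel by Lemma \ref{LEM LOCAL}. If $x \mathrel{F_n} x'$, then the nonempty set $C_n(x) = C_n(x')$ lies in both $K_n \cdot x$ and $K_n \cdot x'$, so $x' \in K_n K_n \cdot x$. Hence $F_n$ is finite and contained in $E^X_G$. By Lemma \ref{LEM SPLICE}, $\bigcup_n F_n = E^X_G$.
\end{proof}

For the topological theorem it remains only to code the invariants by binary sequences. We follow the coding of Gao and Jackson \cite{GJ}, which is also presented in \cite[Section 3]{SS}.

\begin{proof}[Proof of Theorem \ref{THM CONT}]
Using a countable clopen base, identify $X$ with a subspace of $2^\N$. Let $p_n(x)$ be the lexicographically least point of $C_n(x)$, so that in particular $p_0(x) = x$. By freeness there is a unique $h_n(x) \in K_n$ with $p_n(x) = h_n(x) \cdot x$. The function $h_n$ is locally constant. Indeed, the set $\{g \in K_n : g \cdot x \in C_n(x)\}$ is locally constant by Lemma \ref{LEM LOCAL}(ii), and so is the lexicographic order of the finitely many distinct points $g \cdot x$, $g \in K_n$.

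Let $u_n(x) = h_{n+1}(x) h_n(x)^{-1}$, the unique group element that carries $p_n(x)$ to $p_{n+1}(x)$. Let $b_n(x)$ record $u_n(x)$ together with, for each $g \in K_n K_n$, the first $n$ digits of $g \cdot p_n(x)$. Then $b_n$ is locally constant and takes finitely many values. Code these values injectively by binary words of a positive length depending only on $n$, and let $f(x) \in 2^\N$ be the concatenation of the codes of $b_0(x), b_1(x), \ldots$. Then $f$ is continuous, and $f(x) \mathrel{E_0} f(x')$ if and only if $b_n(x) = b_n(x')$ for all large $n$.

If $x \mathrel{E^X_G} x'$, then by Lemma \ref{LEM SPLICE} we have $p_n(x) = p_n(x')$ for all large $n$, and hence $b_n(x) = b_n(x')$ for all large $n$. Conversely, suppose that $b_n(x) = b_n(x')$ for all $n \geq m$. For $n > m$ the element
$$g \ = \ \big( u_{n-1}(x) \cdots u_m(x) \big)^{-1} \ = \ h_m(x) h_n(x)^{-1} \ \in \ K_n K_n$$
is the same for $x'$ as for $x$. So $p_m(x) = g \cdot p_n(x)$ and $p_m(x') = g \cdot p_n(x')$, and these two points have the same first $n$ digits because $b_n(x) = b_n(x')$. As $n$ is arbitrary, $p_m(x) = p_m(x')$, and therefore $x \mathrel{E^X_G} x'$. Finally, if $f(x) = f(x')$ then we may take $m = 0$ and obtain $x = x'$.
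\end{proof}

\begin{rem}
Nilpotence entered only through the growth bound used in Lemma \ref{LEM DOUBLE}. Both proofs therefore apply word for word to any countable group whose finitely generated subgroups have polynomial growth. For Theorem \ref{THM MAIN}, this extension was first obtained in \cite{CJMST}.
\end{rem}

\end{document}
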